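\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bb}{\mathbin{\boxplus\boxplus}}
\newcommand{\ac}{\mathrm{ac}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Lebesgue decomposition of bi-free convolution]{Global subordination and the Lebesgue decomposition of bi-free additive convolution}
\author{Claude}
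\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the bi-free subordination theorem of Belinschi, Bercovici, Gu and Skoufranis in two ways. Their explicit operator-valued formula, known near infinity, holds on all four products of half-planes. For arbitrary planar measures, subordination extends to the real axis, where it becomes a $2\times2$ matrix formula for the conditional laws. This gives the Lebesgue decomposition of bi-free additive convolution. If neither factor is a point mass, the convolution is absolutely continuous with respect to the product of its marginals, with exactly two families of exceptions. Outside these families, for factors with nondegenerate marginals, the density on the product of the two bulks is real analytic off at most two points and positive off at most one line. Both bounds are attained.
\end{abstract}

\maketitle

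\section{Introduction}

Let $\eta_1,\eta_2$ be Borel probability measures on $\R^2$. Write $S_j$ for the support of $\eta_j$, and $\mu_j,\nu_j$ for its first and second marginals. The bi-free additive convolution $\eta=\eta_1\bb\eta_2$ was defined by Voiculescu \cite{V1,V2} for compact supports, and by Hasebe, Huang and Wang \cite{HHW} in general. Its marginals are $\mu=\mu_1\boxplus\mu_2$ and $\nu=\nu_1\boxplus\nu_2$. We use the transforms
\[
G_\mu(z)=\int\frac{d\mu(s)}{z-s},\qquad F_\mu=\frac1{G_\mu},\qquad
G_\eta(z,w)=\int\frac{d\eta(s,t)}{(z-s)(w-t)} .
\]
By free subordination (\cite{Bi}, \cite[Theorem 4.1]{BB}) there are analytic self-maps $\alpha_1,\alpha_2$ of $\C^+$ with $\Im\alpha_j(z)\ge\Im z$, with $\alpha_j(iy)/iy\to1$ as $y\to\infty$, and with
\begin{equation}\label{sub}
F_\mu(z)=F_{\mu_j}(\alpha_j(z))=\alpha_1(z)+\alpha_2(z)-z .
\end{equation}
Let $\beta_1,\beta_2$ be the corresponding maps for $\nu$. All four are extended to $\C^-$ by reflection. We put $j'=3-j$.

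\subsection{Previous results}
The main theorem of Belinschi, Bercovici, Gu and Skoufranis \cite[Theorem 3.6]{BBGS} concerns self-adjoint pairs $(a_1,b_1)$, $(a_2,b_2)$ that are bi-free over a $C^*$-algebra $\cB$. Here $z,w\in\cB$, and the two-variable Cauchy transforms are linear maps on $\cB$. Let $\cG$ be the transform of the sum at $(z,w)$, and $\cG_j$ that of the $j$th pair at $(\alpha_j(z),\beta_j(w))$. Put $\cF\zeta=G_{a_1+a_2}(z)^{-1}\zeta\,G_{b_1+b_2}(w)^{-1}$. The theorem says that
\begin{equation}\label{old}
\cG=\cG_1\Pi,\qquad \Pi=(\cG_1+\cG_2-\cG_2\cF\cG_1)^{-1}\cG_2 .
\end{equation}
It is shown there that $\Pi$ is analytic on the product of the upper half-planes. As the authors point out, the inverse in \eqref{old} is only guaranteed to exist when $\|z^{-1}\|$ and $\|w^{-1}\|$ are small. For $\cB=\C$ their formula holds on $(\C^+)^2\cup(\C^-)^2$. On $\C^+\times\C^-$, which Stieltjes inversion also requires, they obtain it with the denominators cleared.

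On the regularity of $\eta$, the atoms are known for compact supports (\cite{V4}, \cite[Corollary 3.7]{BBGS}), and \cite[Corollaries 3.9 and 3.10]{BBGS} restrict the growth of $G_\eta$. On the line much more is known: Belinschi \cite{Be} found the full Lebesgue decomposition of $\mu_1\boxplus\mu_2$. It is noted in \cite{BBGS} that his theorem has no verbatim planar analogue, since some bi-free central limits are singular.

The closest later result that I know is due to F\'evrier, Nica and Szpojankowski \cite[Theorem 1.1]{FNS}. For bounded, free, nonscalar $a$ and $b$, they show that the overlap measure of $a$ and $a+b$ is absolutely continuous with respect to the product of its marginals. In our terms this is the case where $\eta_1$ lives on the diagonal and $\eta_2$ on the vertical axis. Related two-resolvent formulas have been derived by the replica method \cite{Bo}. I know of no earlier general criterion for the absolute continuity of $\eta$, or description of its singular continuous part or its support.

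\subsection{New results}
The first theorem removes the restrictions on \eqref{old}. Its setting is recalled in Section \ref{sec:op}. Let $\mathbb H$ be the set of $z\in\cB$ whose imaginary part is invertible and either positive or negative.

\begin{thm}\label{A}
For every $(z,w)\in\mathbb H\times\mathbb H$, the map $\cG_1+\cG_2-\cG_2\cF\cG_1$ has a bounded inverse on $\cB$. The inverse is analytic in $(z,w)$, and \eqref{old} holds.
\end{thm}

The remaining theorems concern planar measures, with no support or moment assumptions. Suppose that neither $\mu_1$ nor $\mu_2$ is a point mass. The \emph{bulk} $U$ is the open set of $x\in\R$ across which $\alpha_1,\alpha_2$ continue analytically from $\C^+$, with $\alpha_1(x),\alpha_2(x)\in\C^+$. On $U$ the measure $\mu$ has a positive analytic density $\rho_\mu$, and $\mu$ is carried by $U$ and its finite set of atoms $A_\mu$ (Lemma \ref{bulk}). Define $V$ and $A_\nu$ in the same way for $\nu$.

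For $x\in U$ define measures $m_1,m_2$ on $\R^2$ by
\[
\int f\,dm_1=\int\frac{f(s,t)\,\Im\alpha_1(x)}{\pi|\alpha_1(x)-s|^2}\,d\eta_1,\qquad
\int f\,dm_2=\int\frac{f(x-s,t)\,\Im\alpha_2(x)}{\pi|\alpha_2(x)-s|^2}\,d\eta_2 .
\]
Let $\cL$ be the space of complex polynomials in $s$ of degree at most one. It is a two-dimensional subspace of each $L^2(m_j)$. For $\beta\in\C^+$, let $Q_j(\beta)\colon\cL\to\cL$ be the compression to $\cL$ of multiplication by $(\beta-t)^{-1}$ on $L^2(m_j)$. Write $\eta^x$ for the conditional law of the second coordinate under $\eta$, given that the first equals $x$. Define $\eta_j^s$ likewise.

\begin{thm}[Boundary subordination]\label{B}
Suppose that neither $\mu_1$ nor $\mu_2$ is a point mass.
\begin{enumerate}
\item[(a)] For $x\in U$, the measures $m_1$ and $m_2$ induce the same inner product on $\cL$, and
\[
T(x,w)=Q_1(\beta_1(w))^{-1}+Q_2(\beta_2(w))^{-1}-F_\nu(w)
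\]
is well defined and invertible for $w\in\C^+$. For almost every $x\in U$,
\[
\rho_\mu(x)\,G_{\eta^x}(w)=\langle T(x,w)^{-1}1,1\rangle\qquad(w\in\C^+).
\]
\item[(b)] Let $x_0\in A_\mu$, and write $x_0=s_1+s_2$ with $\mu_1(\{s_1\})+\mu_2(\{s_2\})>1$. Then
\[
F_{\eta^{x_0}}(w)=F_{\eta_1^{s_1}}(\beta_1(w))+F_{\eta_2^{s_2}}(\beta_2(w))-F_\nu(w)\qquad(w\in\C^+).
\]
\end{enumerate}
\end{thm}

Both formulas have the shape of the subordination formula for conditionally free convolution \cite{Bc}.

Call a line \emph{oblique} if it is neither horizontal nor vertical. Call $(\eta_1,\eta_2)$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(L)] $S_1$ and $S_2$ lie on parallel (possibly equal) oblique lines;
\item[(T)] each $S_j$ consists of two points on an oblique line.
\end{itemize}

\begin{thm}\label{Cth}
Suppose that neither $\eta_1$ nor $\eta_2$ is a point mass. Then $\eta\ll\mu\otimes\nu$ if and only if the pair is not exceptional. In case {\rm(L)}, $\eta$ is carried by a line, and in case {\rm(T)} by a conic. In particular, $\eta$ has a Lebesgue density if and only if $\mu$ and $\nu$ do and the pair is not exceptional.
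\end{thm}

The finer structure is governed by an interpolation problem that involves only the supports. Let $\cP$ be the real span of $1,s,t,st$, and put
\begin{align*}
\cR&=\{p\in\R^2:\text{ some nonzero $P\in\cP$ vanishes on }S_1\cup(p-S_2)\},\\
\cZ&=\{p\in\R^2:\text{ some $P\in\cP$ equals $0$ on $S_1$ and $1$ on }p-S_2\}.
\end{align*}

\begin{thm}[Lebesgue decomposition]\label{D}
Suppose that none of $\mu_1,\mu_2,\nu_1,\nu_2$ is a point mass and that the pair is not exceptional.
\begin{enumerate}
\item[(a)] The absolutely continuous part $\eta^{\ac}$ is the restriction of $\eta$ to $U\times V$. It has the density
\[
\rho(x,y)=-\tfrac1\pi\Im\langle T(x,y)^{-1}1,1\rangle,\qquad (x,y)\in(U\times V)\setminus\cR .
\]
On this set $\rho$ is real analytic and vanishes exactly at the points of $\cZ$.
\item[(b)] The set $\cR$ has at most two points, and $\cR\cup\cZ$ lies on one line. If both supports have at least three points, $\cR\cup\cZ$ has at most one point. In particular $\eta^{\ac}$ and $\mu^{\ac}\otimes\nu^{\ac}$ always have the same null sets, and $\eta^{\ac}$ has support $\overline U\times\overline V$.
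\item[(c)] The singular continuous part is the restriction of $\eta$ to $(A_\mu\times V)\cup(U\times A_\nu)$. Let $x_0=s_1+s_2$ be as in Theorem \ref{B}(b). On $\{x_0\}\times V$, the measure $\eta$ vanishes if $\eta_1^{s_1}$ and $\eta_2^{s_2}$ are both point masses. Otherwise it has a strictly positive analytic density with respect to length. The horizontal lines are described symmetrically.
\item[(d)] The atoms lie in $A_\mu\times A_\nu$. With $x_0=s_1+s_2$ as above and $y_0=t_1+t_2$ likewise,
\[
\eta(\{(x_0,y_0)\})=\frac{\mu(\{x_0\})\,\nu(\{y_0\})\,k_1k_2}{k_1+k_2-k_1k_2},\qquad
k_j=\frac{\eta_j(\{(s_j,t_j)\})}{\mu_j(\{s_j\})\,\nu_j(\{t_j\})},
\]
and the denominator is positive.
\end{enumerate}
\end{thm}

Part (d) is the known formula, extended to unbounded supports; it is included for completeness. Section \ref{sec:ex} gives a convolution whose density vanishes along a line and is unbounded at exactly two points.

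\section{Proof of Theorem \ref{A}}\label{sec:op}

We use the framework of \cite{CNS}. Let $\cA$ be a unital $C^*$-algebra with commuting unital $*$-embeddings $\zeta\mapsto L_\zeta$ of $\cB$ and $\zeta\mapsto R_\zeta$ of $\cB^{\rm op}$. Let $\E\colon\cA\to\cB$ be a bounded unital linear map with
\[
\E(L_\zeta R_{\zeta'}X)=\zeta\,\E(X)\,\zeta',\qquad \E(XL_\zeta)=\E(XR_\zeta).
\]
The left algebra $\cA_\ell$ is the commutant of $R_\cB$ in $\cA$, and the right algebra $\cA_r$ is that of $L_\cB$. We assume that $\E$ is positive on $\cA_\ell$ and on $\cA_r$, so that these are $C^*$-probability spaces over $\cB$ and $\cB^{\rm op}$. Positivity on $\cA$ is not needed.

Let $a_j\in\cA_\ell$ and $b_j\in\cA_r$ be self-adjoint; they need not commute. Put $C_j=\operatorname{alg}(L_\cB,a_j)$ and $D_j=\operatorname{alg}(R_\cB,b_j)$. Bi-freeness means that joint moments can be computed in a reduced free product of bimodules $\cB\oplus\mathcal X_j^\circ$. There $C_j$ acts by the $j$th left representation, $D_j$ acts by the $j$th right representation, and $\E(X)$ is the $\cB$-component of $X1$. We need the following standard computation.

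\begin{lemma}\label{words}
Let $x_k\in\overline{C_{i_k}}$ for $k\le n$ and $y_k\in\overline{D_{j_k}}$ for $k\le m$ have expectation zero, with $i_k\ne i_{k+1}$ and $j_k\ne j_{k+1}$. Then $\E(x_1\cdots x_nL_\zeta y_1\cdots y_m)=0$ unless the two index sequences coincide. If they coincide, the expectation is $\Phi_1\circ\dots\circ\Phi_n(\zeta)$, where $\Phi_k(\zeta)=\E(x_kL_\zeta y_k)$.
\end{lemma}

\begin{proof}
By continuity we may omit the closures and work in the free product. There $y_1\cdots y_m1=(y_m1)\otimes\dots\otimes(y_11)$. The claim is clear if $n=0$ or $m=0$. Otherwise
\[
x_nL_\zeta y_1\cdots y_m1=\delta_{i_n,j_m}\,L_{\E(x_nL_\zeta y_m)}\,y_1\cdots y_{m-1}1+\theta,
\]
where $\theta$ is a tensor with first factor in $\mathcal X_{i_n}^\circ$. The operators $x_{n-1},\dots,x_1$ only lengthen $\theta$, so it contributes nothing. Induction finishes the proof.
\end{proof}

Put $a=a_1+a_2$ and $b=b_1+b_2$. For $z,w\in\mathbb H$ let
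\[
F=\E\big((L_z-a)^{-1}\big)^{-1},\qquad H=\E\big((R_w-b)^{-1}\big)^{-1}.
\]
The left variables are free over $\cB$, and the right variables over $\cB^{\rm op}$. By \cite[Theorem 2.7]{BMS} and reflection, there are analytic self-maps $\alpha_j,\beta_j$ of each half of $\mathbb H$ with the following properties. They do not decrease the imaginary part on the upper half, and the resolvents $r_j=(L_{\alpha_j(z)}-a_j)^{-1}$ and $q_j=(R_{\beta_j(w)}-b_j)^{-1}$ satisfy
\[
\E(r_j)^{-1}=F=\alpha_1+\alpha_2-z,\qquad \E(q_j)^{-1}=H=\beta_1+\beta_2-w .
\]
The maps in \eqref{old} are
\[
\cG\zeta=\E\big((L_z-a)^{-1}L_\zeta(R_w-b)^{-1}\big),\qquad \cG_j\zeta=\E(r_jL_\zeta q_j),\qquad\cF\zeta=F\zeta H .
\]

The elements $u_j=L_Fr_j-1$ and $v_j=R_Hq_j-1$ have expectation zero. Put $\cE_j\zeta=\E(u_jL_\zeta v_j)$. Then $\cF\cG_j=1+\cE_j$, and hence
\begin{equation}\label{bracket}
\cF(\cG_1+\cG_2-\cG_2\cF\cG_1)=1-\cE_2\cE_1 .
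\end{equation}
We use a factorization that goes back to Haagerup \cite{Ha}, whose method is also the basis of \cite{V2}. Since $L_z-a=r_1^{-1}+r_2^{-1}-L_F$ and $r_j^{-1}=(1+u_j)^{-1}L_F$,
\begin{equation}\label{fact}
L_z-a=(1+u_2)^{-1}(1-u_2u_1)(1+u_1)^{-1}L_F .
\end{equation}
Thus $1-u_2u_1$ is invertible for every $z\in\mathbb H$. In the same way $1-v_2v_1$ is invertible for every $w\in\mathbb H$. Therefore
\[
\cS\zeta=\E\big((1-u_2u_1)^{-1}L_\zeta(1-v_2v_1)^{-1}\big)
\]
defines a bounded operator on $\cB$ that is analytic on all of $\mathbb H^2$. We claim that it is the inverse of \eqref{bracket}.

At $z=\pm iy$ we have $\|r_j\|\le1/y$, so $L_{\alpha_j}r_j=1+a_jr_j\to1$ as $y\to\infty$. Taking expectations gives $\alpha_jF^{-1}\to1$, and so $u_j\to0$. The same holds for $v_j$. Each of the four components of $\mathbb H^2$ therefore contains a nonempty open set on which all $u_j,v_j$ have norm less than $1$.

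On this set, Lemma \ref{words} gives the norm convergent expansion $\cS=\sum_{n\ge0}(\cE_2\cE_1)^n$. By \eqref{fact},
\[
L_F(L_z-a)^{-1}=(1+u_1)(1-u_2u_1)^{-1}(1+u_2)
\]
is the sum of all alternating words in $u_1,u_2$, including the empty word. Likewise $R_H(R_w-b)^{-1}$ is the sum of all alternating words in $v_1,v_2$. By the lemma, $\cF\cG$ is the sum of all alternating words in $\cE_1,\cE_2$. Hence
\[
\cS(1-\cE_2\cE_1)=(1-\cE_2\cE_1)\cS=1,\qquad \cF\cG=(1+\cE_1)\,\cS\,(1+\cE_2).
\]
Every term is analytic on $\mathbb H^2$, so these identities hold throughout $\mathbb H^2$. By \eqref{bracket} the required inverse is $\cS\cF$, and $\cG=\cG_1\cS\cF\cG_2$. \qed

\section{Scalar preliminaries}

From now on $\eta_1,\eta_2$ are arbitrary planar probability measures. For $z,w\in\C\setminus\R$ write $F=F_\mu(z)$, $H=F_\nu(w)$, $\alpha_j=\alpha_j(z)$, $\beta_j=\beta_j(w)$, and
\[
u_j(s)=\frac F{\alpha_j-s}-1,\qquad v_j(t)=\frac H{\beta_j-t}-1,\qquad E_j=\int u_j(s)v_j(t)\,d\eta_j .
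\]
By \eqref{sub}, $u_j$ and $v_j$ have mean zero under $\eta_j$. Thus $1+E_j=FH\,G_{\eta_j}(\alpha_j,\beta_j)$, so $E_j$ is the reduced bi-Boolean transform of \cite{GS}, evaluated at $(\alpha_j,\beta_j)$.

\begin{prop}\label{scalar}
For all $z,w\in\C\setminus\R$,
\begin{gather}
|E_1E_2|^2\le\prod_{j=1}^2\Big(1-\frac{\Im z}{\Im\alpha_j}\Big)\Big(1-\frac{\Im w}{\Im\beta_j}\Big)<1,\label{bound}\\
G_\eta(z,w)=\frac{(1+E_1)(1+E_2)}{FH\,(1-E_1E_2)}=\frac{1+E_2}{1-E_1E_2}\,G_{\eta_1}(\alpha_1,\beta_1).\label{main}
\end{gather}
\end{prop}

\begin{proof}
We have $\int|\alpha_j-s|^{-2}d\mu_j=-\Im(1/F)/\Im\alpha_j$. Hence, in $L^2(\eta_j)$,
\[
\|u_j\|^2=\frac{\Im F}{\Im\alpha_j}-1=\frac{\Im\alpha_{j'}-\Im z}{\Im\alpha_j},
\]
and similarly for $v_j$. The Cauchy--Schwarz inequality gives \eqref{bound}.

By the definition of $\bb$ and the description of its marginals \cite[Section 2]{HHW}, the function
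\[
1-\big[zw\,G_\eta(F_\mu^{-1}(z),F_\nu^{-1}(w))\big]^{-1}
\]
is the sum of the corresponding functions for $\eta_1$ and $\eta_2$. This holds for $z,w$ in a truncated cone around the imaginary axis, which meets both half-planes. Substitute $F_\mu(z)$ for $z$ and $F_\nu(w)$ for $w$, and put $K=FH\,G_\eta(z,w)$. On a nonempty open subset of each component of $(\C\setminus\R)^2$ we obtain
\begin{equation}\label{recip}
\frac1K=\frac1{1+E_1}+\frac1{1+E_2}-1 .
\end{equation}
So $K(1-E_1E_2)=(1+E_1)(1+E_2)$ there, and hence everywhere. By \eqref{bound} we may divide.
\end{proof}

Formula \eqref{main} shows that $\bb$ is compatible with translations and with exchanging the coordinates.

We use two known results, for $\mu_1,\mu_2$ not point masses.
\begin{itemize}
\item \cite[Theorem 7.4 and its proof]{BV}: $x_0$ is an atom of $\mu$ if and only if $x_0=s_1+s_2$ with $\mu_1(\{s_1\})+\mu_2(\{s_2\})>1$. In that case $\alpha_j(x_0+i\varepsilon)\to s_j$ nontangentially as $\varepsilon\downarrow0$. The mass condition makes $(s_1,s_2)$ unique and $A_\mu$ finite.
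\item \cite[Theorem 4.1]{Be}: $\mu$ has no singular continuous part, and $\mu^{\ac}\ne0$.
\end{itemize}
The next lemma is also essentially in \cite{Be}. We include the argument for the form we need.

\begin{lemma}\label{bulk}
The measure $\mu$ has a positive analytic density on $U$ and is carried by $U\cup A_\mu$.
\end{lemma}

\begin{proof}
By \eqref{sub}, $F_\mu$ continues analytically across $U$ with values in $\C^+$. This gives the first claim.

The functions $h_j(\omega)=F_{\mu_j}(\omega)-\omega$ map $\C^+$ into $\C^+$, and $\alpha_{j'}=z+h_j(\alpha_j)$. At $\mu^{\ac}$-almost every $x$, the vertical limits $\alpha_j(x)$ exist and are finite, and $\Im\alpha_1(x)+\Im\alpha_2(x)=\Im F_\mu(x)>0$. So one of these limits lies in $\C^+$, and then both do. Thus $\alpha_1(x)$ is a fixed point of $f_x(\omega)=x+h_2(x+h_1(\omega))$.

If $f_x$ is not the identity, Schwarz's lemma gives $f_x'(\alpha_1(x))\ne1$. The implicit function theorem, applied to $f_z(\omega)=\omega$, then shows that $x\in U$. If $f_x$ is the identity, then $h_1,h_2$ are M\"obius maps by the Schwarz--Pick lemma. The value $h_1(\infty)$ is finite because $h_1(iy)=o(y)$, and $x+h_1(\infty)$ must be the pole of $h_2$. This happens for at most one $x$.
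\end{proof}

\section{Proof of Theorem \ref{B}}

Inner products are linear in the first variable. In Steps 1--3 we fix $x\in U$ and write $x^\pm$ for boundary values from $\C^\pm$. The symbols $\alpha_j,F,u_j,E_j$ refer to $z=x^+$. The relations \eqref{sub} persist by continuity. For $w\in\C^+$, the factors of \eqref{bound} that involve $w$ keep $|E_1E_2|$ away from $1$. Hence $G_\eta(\cdot,w)$ extends continuously to $U$ from each side, and \eqref{main} holds at $x^\pm$. Put
\[
c_1=\alpha_1,\qquad c_2=x-\alpha_2,\qquad\text{so that}\quad c_1-c_2=F .
\]

\subsection*{Step 1: the inner products agree}
Let $p$ be a real polynomial of degree at most two, with coefficient $p_2$ of $s^2$. Then
\[
\frac{p(s)\Im\alpha}{|\alpha-s|^2}=-\Im\frac{p(\alpha)}{\alpha-s}+p_2\Im\alpha .
\]
Apply this to $p(s)$ and to $p(x-s)$. It gives $\pi\int p\,dm_j=-\Im(p(c_j)/F)+p_2\Im\alpha_j$. Therefore
\[
\pi\int p\,dm_1-\pi\int p\,dm_2=-\Im\frac{p(c_1)-p(c_2)}{c_1-c_2}+p_2\Im(c_1+c_2)=0 .
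\]
The common form on $\cL$ is positive definite, because $\mu_1$ is not a point mass.

\subsection*{Step 2: the imaginary part of $T$}

\begin{lemma}\label{compress}
For $\beta\in\C^+$ the map $Q_j(\beta)$ is invertible. Put $\Sigma=\beta-Q_j(\beta)^{-1}$. For $N\in\cL$,
\[
-\Im\langle\Sigma N,N\rangle=\Im\beta\int\frac{|tN(s)-(\Sigma N)(s)|^2}{|\beta-t|^2}\,dm_j .
\]
If $M\in\cL$ and $tN(s)=M(s)$ holds $m_j$-almost everywhere, then $\Sigma N=M$.
\end{lemma}

\begin{proof}
Write $Q=Q_j(\beta)$ and $q=(\beta-t)^{-1}$. For nonzero $f\in\cL$ we have $-\Im\langle Qf,f\rangle=\Im\beta\,\|qf\|^2>0$, so $Q$ is invertible. Take $f=Q^{-1}N$. Then $N$ is the orthogonal projection of $qf$ onto $\cL$, so
\[
-\Im\langle\Sigma N,N\rangle=\Im\beta\,(\|qf\|^2-\|N\|^2)=\Im\beta\,\|qf-N\|^2 .
\]
Moreover $qf-N=q\,(tN-\Sigma N)$. Finally, if $tN=M$ then $q(\beta N-M)=N$, so $Q^{-1}N=\beta N-M$.
\end{proof}

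Write $Q_j=Q_j(\beta_j(w))$ and $\Sigma_j=\beta_j(w)-Q_j^{-1}$. Since $H=\beta_1+\beta_2-w$, we have $T=w-\Sigma_1-\Sigma_2$. Thus
\begin{equation}\label{ImT}
\Im\langle TN,N\rangle=\Im w\,\|N\|^2+\sum_{j=1}^2\Im\beta_j\int\frac{|tN-\Sigma_jN|^2}{|\beta_j-t|^2}\,dm_j .
\end{equation}
In particular $T$ is invertible for $w\in\C^+$.

\subsection*{Step 3: the jump of $G_\eta$}
We show that for $w\in\C^+$,
\begin{equation}\label{jump}
\langle T^{-1}1,1\rangle=\frac{G_\eta(x^-,w)-G_\eta(x^+,w)}{2\pi i}.
\end{equation}
Let $N=T^{-1}1$ and $f_j=Q_j^{-1}N$, so that
\begin{equation}\label{sum}
f_1+f_2-HN=1 .
\end{equation}
For $f\in\cL$ put $f^{[1]}(s)=f(s)$ and $f^{[2]}(s)=f(x-s)$. Since $f$ is affine and $c_1-c_2=F$,
\begin{equation}\label{interp}
\frac{F\,f^{[j]}(s)}{\alpha_j-s}=f(c_j)\,u_j(s)+f(c_{j'}) .
\end{equation}
The equation $Q_jf_j=N$ says that
\[
\int\Big(\frac{f_j^{[j]}(s)}{\beta_j-t}-N^{[j]}(s)\Big)\frac{\ell(s)}{|\alpha_j-s|^2}\,d\eta_j=0\qquad\text{for all }\ell\in\cL .
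\]
Take $\ell(s)=FH(\bar\alpha_j-s)$. Use \eqref{interp}, the identity $H/(\beta_j-t)=1+v_j$, and the fact that $u_j,v_j$ have mean zero. The result is
\[
E_jf_j(c_j)+f_j(c_{j'})-HN(c_{j'})=0 .
\]
By \eqref{sum} evaluated at $c_{j'}$, this reads $f_{j'}(c_{j'})=1+E_jf_j(c_j)$. Solving these two equations gives
\[
f_1(\alpha_1)=\frac{1+E_2}{1-E_1E_2}.
\]
By \eqref{main}, $G_\eta(x^+,w)=f_1(\alpha_1)G_{\eta_1}(\alpha_1,\beta_1)$.

The same argument applies, with the same $N,f_1,f_2$, when $\alpha_j,F,c_j,u_j$ are replaced by their conjugates. These are the boundary values at $x^-$. Hence $G_\eta(x^-,w)=f_1(\bar\alpha_1)G_{\eta_1}(\bar\alpha_1,\beta_1)$. Partial fractions now give
\[
\langle N,1\rangle=\int\frac{f_1(s)}{\beta_1-t}\,dm_1
=\frac1{2\pi i}\int\Big(\frac{f_1(\bar\alpha_1)}{\bar\alpha_1-s}-\frac{f_1(\alpha_1)}{\alpha_1-s}\Big)\frac{d\eta_1}{\beta_1-t},
\]
which is \eqref{jump}.

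\subsection*{Step 4: proof of (a)}
For fixed $w$, the function $G_\eta(\cdot,w)$ is the Cauchy transform of the complex measure $G_{\eta^x}(w)\,d\mu(x)$. By Stieltjes inversion, the density of this measure on $U$ is the right side of \eqref{jump}. So for almost every $x$, the formula in (a) holds on a countable dense set of $w$. By continuity it then holds for all $w\in\C^+$.

\subsection*{Step 5: proof of (b)}
Let $z=x_0+i\varepsilon$ with $\varepsilon\downarrow0$. Since $\alpha_j\to s_j$ nontangentially,
\begin{equation}\label{atomlim}
1+u_j(s)=\frac{F_{\mu_j}(\alpha_j)}{\alpha_j-s_j}\cdot\frac{\alpha_j-s_j}{\alpha_j-s}\longrightarrow\frac{\mathbf 1_{\{s_j\}}(s)}{\mu_j(\{s_j\})}
\end{equation}
pointwise and boundedly. Likewise $F/(z-s)\to\mathbf 1_{\{x_0\}}(s)/\mu(\{x_0\})$. Hence
\[
1+E_j\to H\,G_{\eta_j^{s_j}}(\beta_j),\qquad K\to H\,G_{\eta^{x_0}}(w).
\]
These limits are nonzero, so \eqref{main} gives \eqref{recip} for small $\varepsilon$. Pass to the limit and multiply by $H$. \qed

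\section{Proofs of Theorems \ref{Cth} and \ref{D}}

Until the last part of this section, none of $\mu_1,\mu_2,\nu_1,\nu_2$ is a point mass. For $y\in V$ we have $\beta_j(y)\in\C^+$. So $T(x,w)$ extends continuously to $w=y$, and \eqref{ImT} holds there with $\Im w=0$.

\begin{lemma}\label{dict}
Let $p=(x,y)\in U\times V$, $N\in\cL$ and $c\in\{0,1\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T(p)N=c$ and $\Im\langle T(p)N,N\rangle=0$.
\item[(ii)] For some $M\in\cL$, the polynomial $P(s,t)=tN(s)-M(s)$ equals $0$ on $S_1$ and $c$ on $p-S_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of $m_1$ is $S_1$, and $(s,t)\mapsto(s,y-t)$ maps the support of $m_2$ onto $p-S_2$. So (ii) says that, for some $M\in\cL$,
\begin{equation}\label{ae}
tN=M\quad m_1\text{-a.e.},\qquad tN=yN-M-c\quad m_2\text{-a.e.}
\end{equation}
If (i) holds, then \eqref{ImT} gives $tN=\Sigma_jN$ almost everywhere for $m_j$, and $\Sigma_1N+\Sigma_2N=yN-c$. This is \eqref{ae} with $M=\Sigma_1N$.

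Conversely, \eqref{ae} and Lemma \ref{compress} give $\Sigma_1N=M$ and $\Sigma_2N=yN-M-c$. So $TN=c$, and both integrals in \eqref{ImT} vanish.
\end{proof}

The next proposition holds for exceptional pairs as well.

\begin{prop}\label{density}
The set $\Omega=(U\times V)\setminus\cR$ is open, and $T$ is invertible on it. The restriction $\eta|_\Omega$ has the real analytic density $\rho=-\frac1\pi\Im\langle T^{-1}1,1\rangle$, whose zero set is $\Omega\cap\cZ$.
\end{prop}

\begin{proof}
Allowing complex coefficients in $\cP$ does not change $\cR$ or $\cZ$, as one sees by taking real or imaginary parts. A nonzero polynomial $tN-M$ that vanishes on $S_1$ has $N\neq0$, because $\mu_1$ is not a point mass. So Lemma \ref{dict} with $c=0$ shows that $T(p)$ is singular exactly when $p\in\cR$.

For $k\le2$, the integrals
\[
\int\frac{s^k\,d\eta_j}{(\alpha-s)(\alpha'-s)},\qquad\int\frac{s^k\,d\eta_j}{(\alpha-s)(\alpha'-s)(\beta-t)}
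\]
are holomorphic in nonreal $\alpha,\alpha',\beta$. Hence, in the basis $1,s$, the Gram matrix of $\cL$ and the matrices of $Q_j$ and $T$ are real analytic on $U\times V$. Thus $\Omega$ is open and $\rho$ is real analytic on it.

Let $x$ be a point where the formula of Theorem \ref{B}(a) holds. The Cauchy transform of $\rho_\mu(x)\eta^x$ extends continuously to the open set $\{y:(x,y)\in\Omega\}$. On that set the measure is therefore absolutely continuous, with density $\rho(x,\cdot)$. Integrating in $x$ gives $\eta|_\Omega=\rho\,dx\,dy$.

Finally, $N=T^{-1}1$ satisfies $\pi\rho=-\Im\langle N,TN\rangle=\Im\langle TN,N\rangle$. Lemma \ref{dict} with $c=1$ identifies the zeros.
\end{proof}

Let $I_j$ be the space of $P\in\cP$ that vanish on $S_j$.

\begin{lemma}\label{geom}
If the pair is not exceptional, then $|\cR|\le2$ and $\cR\cup\cZ$ lies on a line. If moreover $|S_1|,|S_2|\ge3$, then $|\cR\cup\cZ|\le1$.
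\end{lemma}

\begin{proof}
Since $S_j$ lies on no horizontal or vertical line, it contains points $(s',t')$ and $(s'',t'')$ that differ in both coordinates. Evaluation at these points imposes two independent conditions on $\cP$. They are the only common zeros of $(s-s')(t-t'')$ and $(s-s'')(t-t')$, so any third point imposes a further condition. Thus $\dim I_j\le1$ if $|S_j|\ge3$.

A point $p$ lies in $\cR\cup\cZ$ if and only if some nonzero $P\in I_1$ takes a constant value $c$ on $p-S_2$. Replacing $P$ by $c-P(p-\cdot)$ shows that $\cR$ and $\cZ$ are unchanged when $S_1$ and $S_2$ are exchanged. As (T) fails, we may assume $|S_1|\ge3$. We may also assume that $\cR\cup\cZ$ is nonempty, so that $I_1=\R P_0$ with $P_0\ne0$. If $P_0$ were affine, (L) would hold. So we may take
\[
P_0(s,t)=(s-s_0)(t-t_0)-\gamma .
\]

Choose two points $(s_*,t_*)\pm(\sigma,\tau)$ of $S_2$ with $\sigma\tau\ne0$. For $p=(x,y)\in\cR\cup\cZ$ put $X=x-s_0-s_*$ and $Y=y-t_0-t_*$. Then $(X-\sigma)(Y-\tau)=(X+\sigma)(Y+\tau)$, that is,
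\[
\tau X+\sigma Y=0 .
\]
This is the required line. On it, the common value of $P_0$ is $c=\sigma\tau-\gamma-(\tau/\sigma)X^2$. It vanishes at no more than two points, so $|\cR|\le2$.

Finally, $P_0(p-\cdot)-c=(s-x+s_0)(t-y+t_0)-\gamma-c$ belongs to $I_2$. If $|S_2|\ge3$, then $I_2$ has at most one element in which $st$ has coefficient $1$. That element determines $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{bulk}, $\eta$ is carried by the disjoint union of $U\times V$, $A_\mu\times V$, $U\times A_\nu$ and the finite set $A_\mu\times A_\nu$. The first three sets contain no atom of $\eta$, since $\mu$ has no atom in $U$ and $\nu$ has none in $V$. The last three are Lebesgue null. By Lemma \ref{geom}, $\cR\cap(U\times V)$ is finite, hence $\eta$-null. Parts (a) and (b), and the first sentences of (c) and (d), now follow from Proposition \ref{density} and Lemma \ref{geom}.

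For the rest of (c), put $\kappa_j=\eta_j^{s_j}$ and write Theorem \ref{B}(b) as
\begin{equation}\label{fibre}
F_{\eta^{x_0}}(w)=w+\sum_{j=1}^2\big(F_{\kappa_j}(\beta_j(w))-\beta_j(w)\big).
\end{equation}
The right side continues analytically across $V$. On $V$ the $j$th summand has strictly positive imaginary part, unless $\kappa_j$ is a point mass, in which case it is a real constant. So $\eta^{x_0}$ has a positive analytic density on $V$ unless both $\kappa_j$ are point masses. If $\kappa_j=\delta_{t_j}$ for both $j$, then $\eta^{x_0}=\delta_{t_1+t_2}$. In that case $t_1+t_2$ is an atom of $\nu$, so it is not in $V$.

For (d), let $z=x_0+i\varepsilon$ and $w=y_0+i\varepsilon$. By \eqref{atomlim} and its analogue for $v_j$, we have $1+E_j\to k_j$. With $p_j=\mu_j(\{s_j\})$ we also have $\|u_j\|^2\to(1-p_j)/p_j$, while $\|v_1\|\|v_2\|\le1$. Since $p_1+p_2>1$,
\[
|(k_1-1)(k_2-1)|^2\le\frac{(1-p_1)(1-p_2)}{p_1p_2}<1 .
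\]
So $k_1+k_2-k_1k_2>0$. As $K\to\eta(\{(x_0,y_0)\})/(\mu(\{x_0\})\nu(\{y_0\}))$, the formula follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cth}]
If no marginal of $\eta_1$ or $\eta_2$ is a point mass and the pair is not exceptional, Theorem \ref{D} gives $\eta\ll\mu\otimes\nu$. Two situations remain.

\emph{Exceptional pairs.} Here no marginal is a point mass, and each $S_j$ meets every horizontal or vertical line at most once. By \eqref{fibre} and its horizontal analogue, the part of $\eta$ outside $U\times V$ consists of atoms at points of $S_1+S_2$. In particular $\eta(U\times V)=\mu(U)>0$.

In case (L), let $S_j\subset\{t=\lambda s+e_j\}$. For $x\in U$, Lemma \ref{compress} gives $\Sigma_11=\lambda s+e_1$ and $\Sigma_21=\lambda(x-s)+e_2$. So $T1=w-\lambda x-e_1-e_2$. By Theorem \ref{B}(a), $\eta^x=\delta_{\lambda x+e_1+e_2}$ for almost every $x\in U$. Thus $\eta$ is carried by the line $y=\lambda x+e_1+e_2$.

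In case (T), translate so that $S_j=\{\pm(\sigma_j,\tau_j)\}$, where $\sigma_j\tau_j\neq0$. The space $I_1$ has the basis $\tau_1s-\sigma_1t$, $st-\sigma_1\tau_1$. Evaluation at the two points of $(x,y)-S_2$ is a linear map $I_1\to\R^2$. Its determinant vanishes exactly on the conic
\[
\frac{x^2-\sigma_1^2-\sigma_2^2}{\sigma_1\sigma_2}=\frac{y^2-\tau_1^2-\tau_2^2}{\tau_1\tau_2}.
\]
At any other point the map is bijective, so the point lies in $\cZ\setminus\cR$. By Proposition \ref{density}, $\eta|_{U\times V}$ is carried by the conic. The conic also contains $S_1+S_2$, so it carries $\eta$.

In both cases $\eta$ charges a Lebesgue null subset of $U\times V$. Such a set is $\mu\otimes\nu$-null, so $\eta\not\ll\mu\otimes\nu$.

\emph{Some marginal is a point mass.} Such a pair is not exceptional. By symmetry and translation we may assume $\nu_1=\delta_0$. Then $\mu_1$ is not a point mass, and
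\[
\nu=\nu_2,\qquad\beta_1=H,\qquad\beta_2(w)=w,\qquad E_1=0 .
\]
If $\mu_2$ is a point mass, then also $E_2=0$, and \eqref{main} gives $\eta=\mu\otimes\nu$. Otherwise Theorem \ref{B} applies, with $Q_1(\beta_1)^{-1}=H$ and $T^{-1}=Q_2(w)$. For almost every $x\in U$, the measure $\rho_\mu(x)\eta^x$ is then the second marginal of $m_2$. At an atom of $\mu$ we get $\eta^{x_0}=\eta_2^{s_2}$. Hence $\eta^x\ll\nu$ for $\mu$-almost every $x$, and so $\eta\ll\mu\otimes\nu$.

The last sentence of the theorem follows, because the marginals of an absolutely continuous measure are absolutely continuous.
\end{proof}

\section{Sharpness}\label{sec:ex}

\begin{prop}
Let $\eta_1$ be the law of $(C,1/C)$, where $C$ is a standard Cauchy variable, and let $\eta_2=\frac12(\delta_{(1,-1)}+\delta_{(-1,1)})$. Then $U=V=\R$, and $\eta_1\bb\eta_2$ has the density
\[
\rho(x,y)=\frac1{\pi^2}\,\frac{(x-y)^2}{\big((xy-2)^2-(x-y)^2\big)^2+(x+y)^2(xy-2)^2}.
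\]
\end{prop}

The denominator vanishes only at $\pm(\sqrt2,\sqrt2)$. On the hyperbola $xy=2$ the density equals $\pi^{-2}(x-y)^{-2}$, so it is unbounded near both points. It vanishes on the rest of the diagonal. Thus the two points and the line allowed by Theorem \ref{D}(b) do occur.

\begin{proof}
Both marginals of $\eta_1$ are standard Cauchy, so $F_{\mu_1}(\omega)=F_{\nu_1}(\omega)=\omega+i$ on $\C^+$. Put $a=x+i$ and $b=y+i$. By \eqref{sub},
\[
\alpha_2(x)=a,\qquad\alpha_1(x)=x-1/a,\qquad\beta_2(y)=b,\qquad\beta_1(y)=y-1/b .
\]
So $U=V=\R$. Since $st=1$ on $S_1$, we have
\[
(\alpha\beta-1)G_{\eta_1}(\alpha,\beta)=\alpha G_{\mu_1}(\alpha)+\beta G_{\nu_1}(\beta)-1 .
\]
This gives $E_1=0$ at $(x^+,y^-)$ and $E_1=2/(\alpha_1\beta_1-1)$ at $(x^+,y^+)$. At the latter point $E_2=-1/(ab)$. Put
\[
d=x-y,\quad k=xy-2,\quad Z=ab-1=k+i(x+y),\quad W=Z^2-d^2,\quad D=kZ-d^2 .
\]
Then $G_{\eta_2}(a,b)=Z/W$ and $ab(\alpha_1\beta_1-1)+2=D$. Where $D\neq0$, \eqref{main} gives
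\[
G_\eta(x^+,y^-)=G_{\eta_2}(a,\bar b),\qquad G_\eta(x^+,y^+)=G_{\eta_2}(a,b)+\frac{2Z^2}{WD}.
\]
The measure $\eta$ is absolutely continuous by Theorem \ref{D}. Stieltjes inversion yields
\[
\pi^2\rho=\tfrac12\Re\big(G_\eta(x^+,y^-)-G_\eta(x^+,y^+)\big)=\frac{|Z|^2+d^2}{|W|^2}-\Re\frac{Z^2}{WD}.
\]
Expanding with $\Re Z=k$ shows that $\Re(Z^2\overline W\,\overline D)=(|Z|^2+d^2)|D|^2-d^2|W|^2$. Hence $\pi^2\rho=d^2/|D|^2$.
\end{proof}

\end{document}
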